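\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bn}{\boldsymbol{n}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bp}{\boldsymbol{\phi}}
\newcommand{\bBU}{\bar{\boldsymbol{U}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Non-uniqueness of Poiseuille flows]{Non-uniqueness of Poiseuille flows in a circular pipe with Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

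\begin{abstract}
We prove that the unforced steady Navier-Stokes system in a straight circular pipe with Navier boundary conditions can have smooth, axially periodic solutions other than the Poiseuille flow of the same flux. The slip coefficient is explicit, positive and independent of the axial variable. It can be taken arbitrarily large, with the ratio of its maximum to its minimum arbitrarily close to one, and the result holds on an open set of such coefficients. The new solutions bifurcate from the Poiseuille flow and have positive axial velocity. Every prescribed period occurs for some nearly constant coefficient. The key step is the construction of a linearized mode that grows downstream. Its growth comes from a viscous boundary layer, and is possible because the slip coefficient has no reflection symmetry.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the absence of external forces, a steady incompressible flow of unit viscosity obeys the Navier-Stokes system
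\begin{equation}\label{NS}
\Bu\cdot\nabla\Bu+\nabla\Pi=\Delta\Bu,\qquad \div\Bu=0 .
\end{equation}
We consider \eqref{NS} in the circular pipe $B_1\times\mathbb R$, with cylindrical coordinates $(r,\theta,z)$. On the wall we impose the Navier boundary conditions
\begin{equation}\label{BC}
\Bu\cdot\Bn=0,\qquad 2\Bn\cdot D(\Bu)\cdot\boldsymbol\tau+\alpha\,\Bu\cdot\boldsymbol\tau=0,
\end{equation}
where $D(\Bu)$ is the symmetric gradient and $\boldsymbol\tau$ is any tangent vector. We also prescribe the flux
\begin{equation}\label{flux}
\int_{B_1}u^z\,dx=\Phi .
\end{equation}
The slip coefficient $\alpha=\alpha(\theta)>0$ is smooth and does not depend on $z$. The no slip condition is the limit $\alpha\to\infty$. For every $\Phi$, this problem is solved by the Poiseuille flow $\bBU_{\alpha,\Phi}=\bar U\Be_z$, which is determined by
\[
\Delta\bar U=\text{const in }B_1,\qquad \p_r\bar U+\alpha\bar U=0\text{ on }\p B_1,\qquad\int_{B_1}\bar U\,dx=\Phi .
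\]
The basic question is whether it is the only bounded solution.

The question comes from the Leray problem, which asks for a flow in a nozzle that converges to Poiseuille flows in the straight outlets. Amick \cite{Amick} and Ladyzhenskaya and Solonnikov \cite{LS} solved that problem for small flux. For large flux, the solutions of \cite{LS} have bounded local energy, and their limits at infinity are bounded solutions in a straight pipe. A uniqueness theorem for Poiseuille flows would therefore identify the far field; see \cite{Galdi,SWX}.

The known results in the circular pipe concern constant $\alpha$ or the no slip condition, and they all support uniqueness. Wang and Xie proved local uniqueness and structural stability among axisymmetric flows for every flux. They treated the no slip condition in \cite{WX0}, and Navier conditions, uniformly in $\alpha$, in \cite{WX1,WX2}. Sha, Wang and Xie \cite{SWX} showed that a bounded axisymmetric no slip flow with $u^z\ge0$ is a Poiseuille flow. Without symmetry, Li, Liu and Zhou \cite{LLZ} and Li and Wu \cite{LW} proved global uniqueness for small flux, the range in \cite{LW} being $|\Phi|\le c(1+\alpha)/\alpha$.

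In a plane channel, Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} obtained local uniqueness for every flux, extending the work of Rabier \cite{Rabier}. They also showed that the linearized operator can degenerate if the walls move so as to reverse the flow. The waves that bifurcate from plane Poiseuille flow \cite{LWZ} travel relative to the wall, so they are not steady.

In this paper we show that uniqueness fails in the circular pipe once the slip coefficient may vary slightly around the circumference. For a large integer $N$ and $t\in[0,1]$, put
\begin{equation}\label{alphaN}
\ve=N^{-\frac1{24}},\qquad
\alpha_{N,t}(\theta)=tN\,\frac{1-\ve(\cos N\theta+2\sin2N\theta)}{1+t\ve(\cos N\theta+\sin 2N\theta)},\qquad \alpha_N=\alpha_{N,1}.
\end{equation}
For $t>0$ these coefficients are positive and real analytic. They are nearly constant, in the sense that
\[
\Big\|\frac{\alpha_{N,t}}{tN}-1\Big\|_{C^\gamma(\p B_1)}\le CN^{\gamma-\frac1{24}}\to0\qquad\text{for }0\le\gamma<\tfrac1{24}.
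\]
Our first main result is the following.

\begin{theorem}\label{thm1}
For every sufficiently large $N$, there is a neighborhood $\mathcal O_N$ of $\alpha_N$ in $C^1(\p B_1)$ with the following property. For each smooth $\alpha\in\mathcal O_N$ there are $\Phi_*>0$ and $L_*>0$ such that:
\begin{enumerate}
\item[(a)] The linearization of \eqref{NS}--\eqref{flux} at $\bBU_{\alpha,\Phi_*}$ has a nonzero smooth solution of period $L_*$ in $z$.
\item[(b)] There are $\Phi_n\to\Phi_*$, $L_n\to L_*$, and smooth solutions $\Bu_n$ of \eqref{NS}--\eqref{flux} with slip coefficient $\alpha$, flux $\Phi_n$ and period $L_n$, which satisfy
\begin{equation}\label{concl}
\p_z\Bu_n\not\equiv0,\qquad \|\Bu_n-\bBU_{\alpha,\Phi_n}\|_{C^m}\to0\quad\text{for every }m .
\end{equation}
\end{enumerate}
\end{theorem}

The period can also be fixed in advance, for example as $2\pi$, the value used in \cite{WX1}.

\begin{theorem}\label{thm2}
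Let $L>0$. For every $N\ge N_0(L)$, there are $t_*\in(0,1)$ and $\Phi_*>0$ such that:
\begin{enumerate}
\item[(a)] For $\alpha=\alpha_{N,t_*}$, the linearization at $\bBU_{\alpha,\Phi_*}$ has a nonzero smooth solution of period $L$.
\item[(b)] There are $t_n\to t_*$, $\Phi_n\to\Phi_*$, and smooth $L$-periodic solutions $\Bu_n$ of \eqref{NS}--\eqref{flux} with $\alpha=\alpha_{N,t_n}$ and flux $\Phi_n$, which satisfy \eqref{concl}.
\end{enumerate}
\end{theorem}

Some remarks are in order.

\begin{remark}
To our knowledge, these are the first bounded steady flows other than Poiseuille flows in a straight circular pipe with a fixed wall, positive friction and no force. In Theorem \ref{thm1} the slip length $1/\alpha$ is about $1/N$, so the boundary condition is as close to no slip as one wishes. By \eqref{concl}, the axial velocity of $\Bu_n$ is positive up to the wall for large $n$. Hence the absence of flow reversal, which gives rigidity in the setting of \cite{SWX}, does not give it here.
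\end{remark}

\begin{remark}
For constant $\alpha$ and axisymmetric data, \cite{WX1} bounds the solution of the linearized problem by the force, with a constant independent of $\alpha$ and $\Phi$. By Theorem \ref{thm2}(a), no such bound holds for general data and nearly constant coefficients, even with a constant depending on $\alpha$ and $\Phi$. By Theorem \ref{thm1}, the Liouville theorem sought for the Leray problem is false in the circular pipe on an open set of slip coefficients.
\end{remark}

\begin{remark}
We do not settle the case of exactly constant $\alpha$, nor the no slip case. The theorems show that a proof of uniqueness for all fluxes and all constant $\alpha$ cannot survive small relative perturbations of $\alpha$ in $C^\gamma$, $\gamma<1/24$. The exponent $1/24$ is not optimal, and we make no attempt to estimate $N_0$ or $\Phi_*$.
\end{remark}

We now describe the mechanism. A steady perturbation proportional to $e^{ikz}$ solves an eigenvalue problem in the disc. The eigenvalue $\sigma$ is $ik$ times the amplitude of the Poiseuille flow, and we allow it to be complex. For large $|\sigma|$ the pressure nearly solves $\div(U^{-2}\nabla q)=k^2U^{-2}q$, where $U$ is the profile. This equation has no nonzero solution. However, when $\alpha\approx N$, the weight $U^{-2}$ concentrates within distance $1/N$ of the wall. On that scale, a pressure proportional to $e^{i\theta}$ is almost a solution.

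The viscous correction to this approximate solution vanishes at first order. At the next order, a boundary layer contributes a multiple of
\[
\int_{\p B_1}\alpha^2\,U^{-7/2}\,\p_\theta U\,d\theta .
\]
This integral is zero if $\alpha$ has a reflection symmetry, but it is not zero for $\alpha_N$. It produces an eigenvalue with $\arg\sigma\approx\pi/3$. On the other hand, all eigenvalues lie in the left half-plane when $k$ is large. So an eigenvalue crosses the imaginary axis, and a degree argument gives solutions of the nonlinear problem.

Three of our tools are standard. Dividing the test function by the profile is in the spirit of McLeod's argument, as presented in \cite{GGKRS}. The reduction to a scalar equation is a Grushin problem \cite{SZ}. The degree argument is that of Hopf bifurcation theory \cite{AY,IV}. We also mention the numerical work of Chen and Song \cite{CS}, who found that anisotropic slip can destabilize pipe flow in time.

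The paper is organized as follows. Section \ref{sec2} formulates the linearized problem. Section \ref{sec3} gives a priori estimates that are uniform in $N$. Section \ref{sec4} constructs the growing mode. Section \ref{sec5} treats the nonlinear problem and proves both theorems. Two elementary lemmas are placed in the appendix.

\section{The linearized problem}\label{sec2}

Call a pair $(\alpha,U)$ of smooth functions \emph{admissible} if
\[
\alpha\ge0,\qquad U>0\text{ on }\overline{B_1},\qquad \Delta U=\text{const},\qquad \p_rU+\alpha U=0\text{ on }\p B_1 .
\]
Then $RU\Be_z$ solves \eqref{NS}--\eqref{BC} for every $R\in\mathbb R$. The coefficient $\alpha_{N,t}$ is admissible together with $1+t(U_N-1)$, where
\begin{equation}\label{UN}
U_N=1+\frac N2(1-r^2)+\ve\big(r^N\cos N\theta+r^{2N}\sin2N\theta\big).
\end{equation}

Linearize at $RU\Be_z$, and let $k>0$. Look for a velocity $\Bv=(u,id/k)e^{ikz}$ and a pressure $pe^{ikz}$, where $u$ is a planar vector field and $d$, $p$ are scalars on $B_1$. With $\sigma=ikR$, the equations become
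\begin{equation}\label{eig}
\left\{\begin{aligned}
&\sigma Uu+(k^2-\Delta)u+\nabla p=0,\\
&\sigma(Ud-u\cdot\nabla U)+(k^2-\Delta)d+k^2p=0,\qquad \div u=d,\\
&u^r=0,\quad \p_ru^\theta+(\alpha-1)u^\theta=0,\quad \p_rd+\alpha d=0\quad\text{on }\p B_1 .
\end{aligned}\right.
\end{equation}
We call $\sigma\in\mathbb C$ an \emph{eigenvalue of $(\alpha,U,k)$} if \eqref{eig} has a nonzero solution. A purely imaginary eigenvalue gives a periodic solution of the linearized steady problem.

The weak form of \eqref{eig} is $a(\Bv,\Bp)+\sigma b(\Bv,\Bp)=0$, where
\[
a=2\int_{B_1}D(\Bv):\overline{D(\Bp)}+\int_{\p B_1}\alpha\Bv\cdot\bar\Bp,\qquad
b=\int_{B_1}\Big(U\Bv-\frac ik(\Bv\cdot\nabla U)\Be_z\Big)\cdot\bar\Bp .
\]
Here $\Bv$ and $\Bp$ are divergence free $H^1$ fields, tangent to the wall and proportional to $e^{ikz}$. No rigid motion has this form, so $a$ is coercive by Korn's inequality. Thus \eqref{eig} reads
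\begin{equation}\label{T}
(I+\sigma T)\Bv=0
\end{equation}
with $T$ compact. The eigenvalues form a discrete set that does not contain $0$. We count $\sigma$ with the algebraic multiplicity of $-1/\sigma$ for $T$.

Throughout, we use the standard regularity theory for the Stokes system with Navier conditions \cite{AACG}. In particular, a force in $L^2$ and a tangential stress in $H^{1/2}$ give a velocity in $H^2$ and a pressure in $H^1$, and smooth data give smooth solutions.

\begin{lemma}\label{lem:spec}
{\rm(i)} If $k\ge\max|\nabla U|/U$, then every eigenvalue has $\Re\sigma<0$.

{\rm(ii)} The eigenvalues with $\Re\sigma\ge0$ are bounded uniformly along any path of admissible triples that is continuous from $[0,1]$ into $C^1\times C^1\times(0,\infty)$.
\end{lemma}

\begin{proof}
(i) For an eigenfunction, $a(\Bv,\Bv)>0$ and $\Re b(\Bv,\Bv)\ge\frac12\int U|\Bv|^2>0$. Since $\sigma=-a(\Bv,\Bv)/b(\Bv,\Bv)$, the claim follows.

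(ii) Suppose that $|\sigma_n|\to\infty$ with $\Re\sigma_n\ge0$, for a convergent sequence of triples on the path. Normalize $\|u_n\|_{L^2}^2+\|d_n\|_{L^2}^2=1$ and put $q_n=p_n/\sigma_n$. The weak form gives $\|(u_n,d_n)\|_{H^1}\le C|\sigma_n|^{1/2}$.

By the first equation in \eqref{eig}, $\nabla q_n$ is the sum of a bounded sequence in $L^2$ and a sequence that tends to zero in $H^{-1}$. Integrating the second equation shows that the mean of $q_n$ is bounded. By the Ne\v cas inequality, $q_n$ is precompact in $L^2$. A weak limit $(u,d,q)$ satisfies
\[
Uu+\nabla q=0,\qquad Ud-u\cdot\nabla U+k^2q=0,\qquad\int(u\cdot\nabla\varphi+d\varphi)=0\quad\text{for all }\varphi\in H^1 .
\]
The choice $\varphi=\bar q/U$ gives $\int U^{-2}(|\nabla q|^2+k^2|q|^2)=0$. Hence $q_n\to0$ in $L^2$.

Now test the first equation with $\bar u_n/\sigma_n$ and take real parts. The boundary term is $O(|\sigma_n|^{-1/2})$ by the trace inequality, and $\Re\sigma_n^{-1}\ge0$. Therefore $u_n\to0$ in $L^2$. Testing the second equation with $\bar d_n/\sigma_n$ then gives $d_n\to0$ in $L^2$. This contradicts the normalization.
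\end{proof}

\section{Uniform a priori estimates}\label{sec3}

In this section and the next, $k>0$ is fixed, $(\alpha,U)=(\alpha_N,U_N)$, and $N$ is large depending on $k$. All constants, including those in $\lesssim$ and $O(\cdot)$, depend only on $k$.

\subsection{Variables at the wall}
Dilate $B_1$ to the disc $B_N$, and keep the letters $r$, $U$ and $u$. Replace $\alpha$ and $d$ by $\alpha/N$ and $d/N$. Set
\[
\kappa=\frac1N,\quad \mu=k\kappa,\quad \nu=\frac{N^2}\sigma,\quad h=|\nu|,\quad q=\frac{Np}\sigma,\quad \Delta_\mu=\Delta-\mu^2 .
\]
We use the coordinates $s=N\theta$ and $y=N-r$, and write $u^s=u^\theta$, $u^y=-u^r$. Then
\[
U=1+y-\frac{\kappa y^2}2+\ve\big((1-\kappa y)^N\cos s+(1-\kappa y)^{2N}\sin2s\big).
\]
So $U$ is comparable to $1+y$, and its derivatives of positive order are bounded uniformly in $N$. On the wall, $\alpha=\p_yU/U=1+O(\ve)$. We always assume that
\begin{equation}\label{range}
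\Re\nu\ge h/4,\qquad \kappa^{2/3}\le h\le\kappa^{1/2}.
\end{equation}

Integrals are taken per unit length of the wall:
\[
\la g\ra=\frac1{2\pi N}\int_{B_N}g,\quad \la g\ra_\p=\frac1{2\pi N}\int_{\p B_N}g,\quad \|g\|^2=\la|g|^2\ra,\quad |g|_\p^2=\la|g|^2\ra_\p .
\]
Note that $\|1/U\|\lesssim1$ and $\|1\|\le\kappa^{-1/2}$. The trace inequality in $\{y\le1\}$ gives
\begin{equation}\label{trace}
|g|_\p\lesssim h^{-1/4}\mathcal E(g),\qquad\text{where }\mathcal E(g)=\|g\|+h^{1/2}\|U^{-1/2}\nabla g\| .
\end{equation}

Let $\mathcal X$ be the class of functions with $g(r,\theta+2\pi/N)=e^{2\pi i/N}g(r,\theta)$. A vector field belongs to $\mathcal X$ if its polar components do. The equations preserve this class. For $q\in\mathcal X$, put
\[
\ell(q)=\la qe^{-i\theta}\ra_\p .
\]

\subsection{The augmented problem}
We add a scalar unknown $\zeta\in\mathbb C$ to the rescaled form of \eqref{eig}, and consider in $\mathcal X$ the problem
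\begin{equation}\label{aug}
\left\{\begin{aligned}
&Uu+\nabla q-\nu\Delta_\mu u=F,\\
&Ud-u\cdot\nabla U+\mu^2q-\nu\Delta_\mu d=G,\qquad\div u=d,\\
&u^y=0,\quad\p_yu^s-(\alpha-\kappa)u^s=g_1,\quad\p_yd-\alpha d=g_2+\zeta U^2e^{i\theta}\quad\text{at }y=0 .
\end{aligned}\right.
\end{equation}
If $F$, $G$, $g_1$, $g_2$ and $\zeta$ all vanish, this is \eqref{eig}. The second line of \eqref{aug} implies
\begin{equation}\label{divV}
\div(u/U)=U^{-2}(G-\mu^2q+\nu\Delta_\mu d).
\end{equation}

Define the polynomial
\[
\chi=\frac{r(3N^2-r^2)}{2N^3}\,e^{i\theta}.
\]
It satisfies $|\nabla^j\chi|\lesssim\kappa^j$, and on the wall $\chi=e^{i\theta}$ and $\p_y\chi=0$. Multiply \eqref{divV} by $\bar\chi$ and use Green's formula, noting that $\p_yU^{-2}=-2\alpha U^{-2}$ on the wall. This gives the exact identity
\begin{equation}\label{zeta}
\nu\zeta=\Big\la\frac{u\cdot\nabla\bar\chi}U\Big\ra+\Big\la\frac{(G-\mu^2q)\bar\chi}{U^2}\Big\ra+\nu\Big\la d\,\Delta_\mu\frac{\bar\chi}{U^2}\Big\ra-\nu\Big\la\frac{(3\alpha d+g_2)e^{-i\theta}}{U^2}\Big\ra_\p .
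\end{equation}

\begin{pro}\label{pro:apriori}
Assume \eqref{range}. Every smooth solution of \eqref{aug} in $\mathcal X$ with $\ell(q)=0$ satisfies
\[
\mathcal E(u)+\mathcal E(d)+\|\nabla q/U\|+h^{3/4}|\zeta|\lesssim\mathcal D,
\]
where
\[
\mathcal D=\|F\|+\|G\|+h^{-1/4}\|G/U\|+h^{3/4}\big(|g_1|_\p+|\p_sg_1|_\p+|g_2|_\p\big).
\]
\end{pro}

\begin{proof}
Write $Q=\|\nabla q/U\|$. By Lemma \ref{lem:hardy},
\begin{equation}\label{hardy}
\kappa\|q/U\|+\|q/U^2\|+|q|_\p\lesssim Q .
\end{equation}

{\it Step 1. Estimate of $u$.} Multiply the first equation by $\bar u/U$ and integrate. By \eqref{divV}, the pressure term, moved to the right side, equals
\[
\la q\div(\bar u/U)\ra=\Big\la\frac{q\bar G}{U^2}\Big\ra-\mu^2\Big\|\frac qU\Big\|^2-\bar\nu\Big[\Big\la\nabla\frac q{U^2}\cdot\nabla\bar d\Big\ra+\mu^2\Big\la\frac{q\bar d}{U^2}\Big\ra+\Big\la\frac{q(\alpha\bar d+\bar g_2)}{U^2}\Big\ra_\p+\bar\zeta\,\ell(q)\Big].
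\]
The last term is zero. By \eqref{trace} and \eqref{hardy}, the real part of the whole expression is at most $CQ(\mathcal D+h^{1/2}\mathcal E(d))$. The viscous term equals
\[
\nu\Big[\|U^{-1/2}\nabla u\|^2+\mu^2\|U^{-1/2}u\|^2+\Big\la\frac{(\alpha-\kappa)|u|^2+g_1\bar u^s}U\Big\ra_\p\Big]+O\big(h^{1/2}\mathcal E(u)^2\big).
\]
Take real parts, and use \eqref{range}, \eqref{trace} and $\alpha>\kappa$. We obtain
\begin{equation}\label{e1}
\mathcal E(u)^2\lesssim\mathcal D^2+Q\big(\mathcal D+h^{1/2}\mathcal E(d)\big).
\end{equation}

{\it Step 2. Estimate of $d$.} Multiply the second equation by $\bar d/U$. The viscous term is handled as in Step 1, and $\mu^2\|q/U\|\lesssim\kappa Q$. Hence
\begin{equation}\label{e2}
\mathcal E(d)\lesssim\mathcal E(u)+\kappa Q+\mathcal D+h^{3/4}|\zeta| .
\end{equation}

{\it Step 3. Estimate of $q$.} We have $\Delta u=\nabla d+\nabla^\perp\omega$ with $\omega=\operatorname{curl}u$. On the wall, $\omega=(2\kappa-\alpha)u^s-g_1$. Extend $\alpha$ and $g_1$ independently of $y$. Let $\omega_1$ be the product of $(2\kappa-\alpha)u^s-g_1$ with a cutoff that equals one at $y=0$ and vanishes for $y\ge1$. Since $\omega-\omega_1$ vanishes on the wall,
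\[
\la U^{-2}\nabla^\perp\omega\cdot\nabla\bar q\ra=\la U^{-2}\nabla^\perp\omega_1\cdot\nabla\bar q\ra-\la(\omega-\omega_1)\nabla^\perp U^{-2}\cdot\nabla\bar q\ra .
\]
The right side is at most $CQ(\|u\|+\|U^{-1/2}\nabla u\|+|g_1|_\p+|\p_sg_1|_\p)$ in modulus. Multiplying the first equation by $U^{-2}\nabla\bar q$ therefore gives
\begin{equation}\label{e3}
Q\lesssim\mathcal E(u)+h^{1/2}\mathcal E(d)+\mathcal D .
\end{equation}

{\it Step 4. Conclusion.} By \eqref{zeta}, \eqref{trace} and \eqref{hardy},
\[
h|\zeta|\lesssim\kappa(\|u\|+Q)+\|G/U\|+h^{3/4}\mathcal E(d)+h|g_2|_\p .
\]
Let $E=\mathcal E(u)+\mathcal E(d)+Q$. Since $\kappa\le h^{3/2}$, the last estimate gives $h^{3/4}|\zeta|\lesssim h^{1/2}E+\mathcal D$. Together with \eqref{e2} and \eqref{e3}, it follows that $E\lesssim\mathcal E(u)+\mathcal D$. Then \eqref{e1} yields $E^2\lesssim\mathcal D^2+E\mathcal D+h^{1/2}E^2$. As $h$ is small, $E\lesssim\mathcal D$.
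\end{proof}

\begin{pro}\label{pro:grushin}
Assume \eqref{range}. Problem \eqref{aug} with $F=G=0$ and $g_1=g_2=0$ has a unique solution in $\mathcal X$ with $\ell(q)=iN$. This solution is smooth, and $\zeta=\zeta(\nu)$ is holomorphic in $\nu$. If $\zeta(\nu)=0$, then $N^2/\nu$ is an eigenvalue of $(\alpha_N,U_N,k)$.
\end{pro}

\begin{proof}
Consider $(u,d,q)\in H^2\times H^2\times H^1$ in $\mathcal X$, with $\div u=d$ and with homogeneous boundary conditions for $u$. Without the terms $Uu$ and $Ud-u\cdot\nabla U$, the map
\[
(u,d,q)\mapsto\big(F,\,G,\,(\p_yd-\alpha d)|_{y=0}\big)\in L^2\times L^2\times H^{1/2}
\]
is one Fourier mode of the three-dimensional Stokes operator. It is therefore an isomorphism. The omitted terms are compact, and adding the unknown $\zeta$ and the condition on $\ell(q)$ keeps the index zero. The kernel consists of smooth functions, so it is trivial by Proposition \ref{pro:apriori}. The operator depends holomorphically on $\nu$, and hence so does its inverse.

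If $\zeta=0$, we have a solution of \eqref{eig} with $q\neq0$. The second equation then shows that $(u,d)\ne0$.
\end{proof}

\section{A mode growing downstream}\label{sec4}

In this section, $(u,d,q,\zeta)$ is the solution given by Proposition \ref{pro:grushin}. We compute $\zeta(\nu)$ asymptotically and find a zero.

\subsection{The inviscid approximation}
In the flat half-plane $\{(s,y):y>0\}$, define the harmonic functions
\[
f=e^{-y}\cos s+e^{-2y}\sin2s,\qquad f^\sharp=e^{-y}\sin s-\tfrac12e^{-2y}\cos2s,\qquad W=1+y+\ve f .
\]
Put $P=\ve(f^\sharp-y\p_yf^\sharp)$. Since $\p_sf^\sharp=f$, we find
\begin{equation}\label{flat}
\begin{gathered}
u^\flat:=\frac{\Be_s+\nabla P}W=\Big(1-\frac{yW_y}W,\ \frac{yW_s}W\Big),\qquad d^\flat:=\div u^\flat=\frac{W_s}W,\\
\Delta P=2W_s,\qquad u^\flat\cdot\nabla W=W_s .
\end{gathered}
\end{equation}
Thus $(u^\flat,d^\flat)$ solves the flat equations with $\nu=\mu=0$ exactly.

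On the wall, $W=U$ and $W_y=U_y$. Let $U_w(s)$ be the wall value of $U$, and let a prime denote $d/ds$. At $y=0$,
\begin{equation}\label{flatwall}
u^{\flat,s}=1,\qquad\p_yu^{\flat,s}=-\alpha,\qquad d^\flat=U_w'/U_w,\qquad\p_yd^\flat=\alpha' .
\end{equation}

We also need a cancellation. Since $W$ is harmonic,
\[
\div(W^{-4}W_s\nabla W)=-4W^{-5}W_s|\nabla W|^2+\tfrac12W^{-4}\p_s|\nabla W|^2 .
\]
Integrate over $(0,2\pi)\times(0,\infty)$, and integrate the last term by parts in $s$. This gives
\[
\int_{y=0}W^{-4}W_sW_y\,ds=2\iint W^{-5}W_s|\nabla W|^2\,ds\,dy .
\]
As $\Delta W^{-2}=6W^{-4}|\nabla W|^2$, this identity says that
\begin{equation}\label{cancel}
\iint d^\flat\,\Delta W^{-2}\,ds\,dy-3\int_{y=0}\frac{\alpha\,d^\flat}{W^2}\,ds=0 .
\end{equation}

We now transfer the flat solution to the disc. Let $\eta$ be a fixed cutoff in $y/N$ that equals one for $y\le N/4$ and vanishes for $y\ge N/2$. Define
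\[
q_0=iN\chi-e^{i\theta}\eta P,\qquad u_0=-\nabla q_0/U,\qquad d_0=\div u_0 .
\]
These belong to $\mathcal X$. Moreover $\ell(q_0)=iN$, and $u_0^y=0$ on the wall.

\begin{lemma}\label{lem:approx}
In $B_N$, one has $|\nabla^ju_0|\lesssim1/U$ for $j\le3$, and
\[
Ud_0-u_0\cdot\nabla U+\mu^2q_0=O(\kappa),\qquad d_0=e^{i\theta}\eta\,d^\flat+O(\kappa).
\]
In $\{y\le1\}$, one has $(u_0,d_0)=e^{i\theta}(u^\flat,d^\flat)+O(\kappa)$ in $C^2$.
\end{lemma}

\begin{proof}
The derivatives of $q_0$ and $U$ of positive order are bounded, which gives the first estimate. For $y\le N/2$, the following facts hold.
\begin{itemize}
\item The polar metric differs from the flat one by $O(\kappa y)$.
\item $U=W-\kappa y^2/2+O(\kappa e^{-y/2})$, and this may be differentiated.
\item $-iN\nabla\chi=e^{i\theta}\Be_s+O(\kappa y)$.
\item $P$, $W_s$ and their derivatives are $O(\ve e^{-y/2})$.
\end{itemize}
In all of $B_N$, we also have $N\Delta\chi=O(\kappa)$ and $\mu^2q_0=O(\kappa)$. By \eqref{flat}, it follows that
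\[
-\Delta q_0=2e^{i\theta}\eta W_s+O(\kappa),\qquad u_0\cdot\nabla U=e^{i\theta}\eta W_s+O(\kappa).
\]
For $y\ge N/4$ we used here that $u_0=O(\kappa)$. Since $Ud_0=-\Delta q_0-u_0\cdot\nabla U$, the two displayed claims follow. The statement in $\{y\le1\}$ follows by differentiating the same expansions.
\end{proof}

The difference $(\tilde u,\tilde d,\tilde q)=(u-u_0,\,d-d_0,\,q-q_0)$ solves \eqref{aug} with the same $\zeta$ and with $\ell(\tilde q)=0$. By Lemma \ref{lem:approx} and \eqref{flatwall}, its data satisfy
\begin{equation}\label{data}
\begin{gathered}
|F|\lesssim h/U,\qquad |G|\lesssim\kappa+h/U,\\
g_1=2\alpha e^{i\theta}+O(\kappa),\qquad g_2=\Big(\alpha\frac{U_w'}{U_w}-\alpha'\Big)e^{i\theta}+O(\kappa),
\end{gathered}
\end{equation}
and $\p_sg_1=O(1)$. Thus $\mathcal D\lesssim h^{3/4}+\kappa^{1/2}\lesssim h^{3/4}$. Proposition \ref{pro:apriori} and \eqref{trace} give
\begin{equation}\label{rem}
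\mathcal E(\tilde u)+\mathcal E(\tilde d)+\|\nabla\tilde q/U\|\lesssim h^{3/4},\qquad|\tilde u|_\p+|\tilde d|_\p\lesssim h^{1/2}.
\end{equation}

\begin{lemma}\label{lem:first}
Let $\psi=\alpha/U_w^2$ and $J=\la\psi e^{-i\theta}\tilde d\ra_\p$. As $N\to\infty$, uniformly in the range \eqref{range},
\begin{equation}\label{first}
\nu\zeta=-i\kappa\big(1+k^2+o(1)\big)-3\nu J+O(h^{7/4}).
\end{equation}
In particular, $|\zeta|\lesssim h^{1/2}$.
\end{lemma}

\begin{proof}
Apply \eqref{zeta} to $(u,d,q)$, for which $G=g_2=0$. In the first two terms, $\tilde u$ and $\tilde q$ contribute $O(\kappa h^{3/4})$, by \eqref{rem} and \eqref{hardy}. The term containing $P$ contributes $O(\kappa\ve)$. What remains is
\[
-i\kappa\Big\la\frac{N^2|\nabla\chi|^2+k^2|\chi|^2}{U^2}\Big\ra .
\]
By dominated convergence, the bracket tends to $(1+k^2)\int_0^\infty(1+y)^{-2}dy=1+k^2$.

Consider the last two terms of \eqref{zeta}. We have $|\Delta_\mu(\bar\chi U^{-2})|\lesssim U^{-2}$. For $y\le N/2$, we also have $\Delta_\mu(\bar\chi U^{-2})=e^{-i\theta}\Delta W^{-2}+O(\kappa)$, with the flat Laplacian on the right. By Lemma \ref{lem:approx} and \eqref{cancel}, the function $d_0$ contributes $O(h\kappa)$. The function $\tilde d$ contributes $O(h^{7/4})$ in the interior and $-3\nu J$ on the wall. This proves \eqref{first}. The bound on $\zeta$ follows, because $|J|\lesssim h^{1/2}$ and $\kappa\le h^{3/2}$.
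\end{proof}

\subsection{The boundary layer}
It remains to compute $J$. Fractional powers below are principal values.

\begin{lemma}\label{lem:layer}
One has $J=-\frac34\,\mathfrak c\,\nu^{1/2}+O(h^{3/4})$, where
\[
\mathfrak c=\la\alpha^2U_w^{-7/2}U_w'\ra_\p=-\tfrac{13}4\ve^3+O(\ve^4).
\]
\end{lemma}

\begin{proof}
In this proof, $\iint$ denotes the mean in $s$ of the integral over $0<y<1$.

{\it Step 1. Equations in the layer.} Let $\varphi$ be smooth and supported in $\{y<1\}$. Assume that, for a fixed $c>0$,
\begin{equation}\label{testclass}
|\p_s^j\varphi|\lesssim h^{1/2}e^{-cy/\sqrt h},\qquad j\le2 .
\end{equation}
We claim that
\begin{align}
\iint\big(U_w\tilde u^s-\nu\p_y^2\tilde u^s\big)\varphi&=O(h^{7/4}),\label{L1}\\
\iint\big(U_w\tilde d-\nu\p_y^2\tilde d-U_w'\tilde u^s\big)\varphi&=O(h^{7/4}).\label{L2}
\end{align}
To see this, write the equations \eqref{aug} for the difference in the coordinates $(s,y)$. For $j\le2$, we have
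\[
\|\p_s^j\varphi\|\lesssim h^{3/4},\qquad\|y\varphi\|\lesssim h^{5/4},\qquad\int_0^1\sup_s|\p_s^j\varphi|\,dy\lesssim h .
\]
Using \eqref{rem}, we bound the terms omitted from \eqref{L1}--\eqref{L2} as follows.
\begin{itemize}
\item Replacing $U$ by $U_w$, and $\Be_s\cdot\nabla U$ by $U_w'$, costs $O(h^2)$.
\item The viscous terms other than $\nu\p_y^2$ cost $O(h^2)$, after all $s$-derivatives are moved onto $\varphi$.
\item The data $F$ and $G$ cost $O(h^2)$, by \eqref{data}.
\item By \eqref{hardy} and the trace inequality, the quadratic mean of $\tilde q$ on each circle $\{y=\text{const}\le1\}$ is $O(h^{3/4})$. After moving $\p_s$ onto $\varphi$, the pressure terms cost $O(h^{7/4})$.
\end{itemize}
The only other term is $\iint\tilde u^yU_y\varphi$. Put $\Psi=\int_y^1U_y\varphi\,dy'$, so that $\|\Psi\|+\|\p_s\Psi\|\lesssim h^{5/4}$. Since $\tilde u^y=0$ on the wall and $\div\tilde u=\tilde d$,
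\[
\iint\tilde u^yU_y\varphi=\iint\Psi\,\p_y\tilde u^y=\iint\Big(\tilde d+\frac{\tilde u^y}r\Big)\Psi+\iint\frac Nr\,\tilde u^s\p_s\Psi=O(h^2).
\]
This proves the claim.

{\it Step 2. The wall value of $\tilde d$.} Let $\Lambda=(U_w/\nu)^{1/2}$, so that $\Re\Lambda\gtrsim h^{-1/2}$. Define
\[
\varphi_0=e^{-i\theta}\frac\psi\Lambda e^{-\Lambda y},\qquad\varphi_1=e^{-i\theta}\frac{\psi U_w'}{2\Lambda U_w}(1+\Lambda y)e^{-\Lambda y}.
\]
These functions satisfy
\[
(U_w-\nu\p_y^2)\varphi_0=0,\qquad(U_w-\nu\p_y^2)\varphi_1=U_w'\varphi_0 ,
\]
and at $y=0$ we have $\p_y\varphi_0=-e^{-i\theta}\psi$ and $\p_y\varphi_1=0$. After a cutoff near $y=1$, which causes exponentially small errors, both satisfy \eqref{testclass}. Use $\varphi_0$ in \eqref{L2} and $\varphi_1$ in \eqref{L1}, and integrate by parts in $y$. This gives
\begin{align*}
\nu J+\nu\la\varphi_0\,\p_y\tilde d\ra_\p-\iint U_w'\tilde u^s\varphi_0&=O(h^{7/4}),\\
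\nu\la\varphi_1\,\p_y\tilde u^s\ra_\p+\iint U_w'\tilde u^s\varphi_0&=O(h^{7/4}).
\end{align*}
Add these two relations. By \eqref{rem} and the bound $|\zeta|\lesssim h^{1/2}$, the wall values $\p_y\tilde u^s$ and $\p_y\tilde d$ differ from $g_1$ and $g_2$ by $O(h^{1/2})$ in the norm $|\cdot|_\p$. Inserting \eqref{data}, we obtain
\[
J=\nu^{1/2}\Big\la\alpha U_w^{-5/2}\Big(\alpha'-2\alpha\frac{U_w'}{U_w}\Big)\Big\ra_\p+O(h^{3/4}).
\]
Integration by parts gives $\la\alpha\alpha'U_w^{-5/2}\ra_\p=\frac54\mathfrak c$. So the bracket equals $-\frac34\mathfrak c$.

{\it Step 3. The value of $\mathfrak c$.} On the wall, $U_w=1+\ve f$ and $\alpha=(1+\ve f_y)/U_w$, where
\[
f=\cos s+\sin2s,\qquad f_s=-\sin s+2\cos2s,\qquad f_y=-\cos s-2\sin2s .
\]
Therefore $\mathfrak c=\ve\la f_s(1+\ve f_y)^2(1+\ve f)^{-11/2}\ra_\p$. The function $f_s(1+\ve f)^{-11/2}$ has mean zero, and direct computation gives
\[
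\la f_sf_y\ra_\p=0,\qquad\la f_sf_y^2\ra_\p=-\tfrac12,\qquad\la ff_sf_y\ra_\p=\tfrac14 .
\]
Hence $\mathfrak c=\ve^3\la f_sf_y^2-11ff_sf_y\ra_\p+O(\ve^4)=-\frac{13}4\ve^3+O(\ve^4)$.
\end{proof}

\subsection{The eigenvalue}

\begin{pro}\label{pro:unstable}
For every $k>0$ and $N\ge N_0(k)$, the triple $(\alpha_N,U_N,k)$ has an eigenvalue with $\Re\sigma>0$.
\end{pro}

\begin{proof}
Define $h_0>0$ by
\[
h_0^{3/2}=\frac{16(1+k^2)}{117}\,\frac\kappa{\ve^3}.
\]
Since $\ve^3=\kappa^{1/8}$, the number $h_0$ is comparable to $\kappa^{7/12}$. Let $\nu=h_0e^{-i\pi/3}\xi$ with $|\xi-1|\le1/10$. For large $N$, condition \eqref{range} holds, and
\[
h^{7/4}=O(\kappa^{49/48})=o(\kappa).
\]
Lemmas \ref{lem:first} and \ref{lem:layer} now give, uniformly in $\xi$,
\[
\nu\zeta=-i\kappa(1+k^2)+\tfrac94\mathfrak c\,\nu^{3/2}+o(\kappa)=i\kappa(1+k^2)\big(\xi^{3/2}-1+o(1)\big).
\]
By Rouch\'e's theorem, $\zeta$ has a zero in this disc. By Proposition \ref{pro:grushin}, $\sigma=N^2/\nu$ is then an eigenvalue, and $\Re\sigma>0$.
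\end{proof}

\section{Bifurcation of steady flows}\label{sec5}

We return to the unit disc. Let $(\alpha_\tau,U_\tau,k_\tau)$, $0\le\tau\le1$, be a path of admissible triples. Assume that it is real analytic with values in $C^1\times C^1\times(0,\infty)$, and that $\alpha_\tau>0$ for $0<\tau<1$. For $K\in\mathbb R$, we seek a solution of period $2\pi/k_\tau$ in the form
\begin{equation}\label{ansatz}
\Bu=\frac K{k_\tau}U_\tau\Be_z+\Bv,\qquad\Bv(x,z)=\Big(u,\frac w{k_\tau}\Big)(x,k_\tau z).
\end{equation}
The unknown $v=(u,w)$ lies in the space $H$ of real $H^1$ fields on $B_1\times(\mathbb R/2\pi\mathbb Z)$ that are divergence free, tangent to the wall, and of zero flux. This space does not depend on $\tau$.

For $0<\tau<1$ the Stokes form is coercive on $H$. After inverting it, the weak form of \eqref{NS}--\eqref{BC} becomes
\begin{equation}\label{nonlin}
v+K\mathcal T(\tau)v+\mathcal Q(\tau;v,v)=0 .
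\end{equation}
Here $\mathcal T$ is linear and compact, $\mathcal Q$ is bilinear and bounded, and both are analytic in $\tau$. A solution of \eqref{nonlin} gives a smooth solution of \eqref{NS}--\eqref{BC} with periodic pressure gradient and flux $Kk_\tau^{-1}\int U_\tau$. The mean pressure gradient is the multiplier for the flux constraint.

Equation \eqref{nonlin} commutes with axial translations. On the $j$th Fourier mode, $j\ge1$, its linear part is $I+ijKT_j(\tau)$, where $T_j(\tau)$ is the operator in \eqref{T} for $(\alpha_\tau,U_\tau,jk_\tau)$. On the zero mode, the linear part is invertible. Indeed, the horizontal part of a kernel element solves the homogeneous Stokes problem, so it vanishes, and then so does the axial part.

\begin{pro}\label{pro:bif}
Assume that $k_0\ge\max|\nabla U_0|/U_0$, and that $(\alpha_1,U_1,k_1)$ has an eigenvalue with $\Re\sigma>0$. Then there are $\tau_*\in(0,1)$ and $K_*\ne0$ such that $iK_*$ is an eigenvalue of $(\alpha_{\tau_*},U_{\tau_*},k_{\tau_*})$. Moreover, there are solutions $(v_n,K_n,\tau_n)$ of \eqref{nonlin} that converge to $(0,K_*,\tau_*)$, with each $v_n$ depending on the axial variable.
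\end{pro}

\begin{proof}
{\it Step 1. Imaginary eigenvalues are isolated in the parameters.} Fix $j\ge1$. Let $S_j$ be the set of $\tau\in[0,1]$ for which $(\alpha_\tau,U_\tau,jk_\tau)$ has an eigenvalue $\sigma$ such that $-\bar\sigma$ is also an eigenvalue. This set contains every $\tau$ with a purely imaginary eigenvalue. By Lemma \ref{lem:spec}, $0\notin S_j$, and all such $\sigma$ satisfy $|\sigma|\le M$ for some $M$.

Given $\tau_0$, choose $M'>M$ such that no eigenvalue at $\tau_0$ has modulus $M'$. For $\tau$ near $\tau_0$, the eigenvalues in $\{|\sigma|<M'\}$ are the roots of a monic polynomial $\mathcal P_\tau$ whose coefficients are analytic in $\tau$ \cite[Chapter VII]{Kato}. The resultant of $\mathcal P_\tau(\sigma)$ and $\overline{\mathcal P_\tau(-\bar\sigma)}$ is analytic in $\tau$, and it vanishes exactly on $S_j$.

Thus some neighborhood of $\tau_0$ either lies in $S_j$ or meets $S_j$ in at most one point. The points of the first kind form an open and closed subset of $[0,1]$ that does not contain $0$. So this subset is empty, and $S_j$ is finite.

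{\it Step 2. A crossing.} Let $m(\tau)$ be the number of eigenvalues of $(\alpha_\tau,U_\tau,k_\tau)$ with $\Re\sigma>0$. By Lemma \ref{lem:spec}, $m$ is finite, it is locally constant outside $S_1$, and $m(0)=0$. Also $m(\tau)>0$ for $\tau$ near $1$. Hence $m$ takes different values on the two sides of some $\tau_*\in S_1\cap(0,1)$.

There are only finitely many imaginary eigenvalues at $\tau_*$. For one of them, say $iK_*$, the number of nearby eigenvalues with $\Re\sigma>0$ changes as $\tau$ passes $\tau_*$. Since $0$ is never an eigenvalue, $K_*\ne0$.

{\it Step 3. Reduction.} Write $\lambda=(K,\tau)$ and $\lambda_*=(K_*,\tau_*)$. Let $E_j$ be the generalized kernel of $I+ijK_*T_j(\tau_*)$, and let $E=\bigoplus_{j\ge1}E_j$. This space is finite dimensional, because $\mathcal T$ is compact. Perform the Lyapunov-Schmidt reduction with the spectral projection onto $E$. Near $(0,\lambda_*)$, equation \eqref{nonlin} is then equivalent to
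\[
\mathcal F(X,\lambda)=0,\qquad X\in E .
\]
The map $\mathcal F$ is smooth, takes values in $E$, and commutes with translations. These act on $E_j$ by $e^{ij\phi}$. Moreover,
\[
\mathcal F(X,\lambda)=\bigoplus_jM_j(\lambda)X_j+O(|X|^2),
\]
where the complex matrix $M_j(\lambda)$ is the Schur complement of $I+ijKT_j(\tau)$. By Step 1, all the $M_j(\lambda)$ are invertible for $\lambda\neq\lambda_*$ near $\lambda_*$.

The function $\det M_1$ extends holomorphically in $\sigma=iK$. Its zeros are the eigenvalues near $iK_*$, with their multiplicities. Consider the box
\[
0\le\Re\sigma\le\delta,\qquad|\operatorname{Im}\sigma-K_*|\le\delta,\qquad|\tau-\tau_*|\le\delta',
\]
with $0<\delta'\ll\delta\ll1$. The determinant has no zeros on the three faces $\Re\sigma=\delta$ and $\operatorname{Im}\sigma=K_*\pm\delta$. So its winding number around the edge of the face $\Re\sigma=0$ equals, up to sign, the difference between the numbers of zeros on the faces $\tau=\tau_*\pm\delta'$. This difference is not zero, by Step 2.

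Lemma \ref{lem:degree} now gives zeros of $\mathcal F$ with $X\ne0$ that are arbitrarily close to $(0,\lambda_*)$. The corresponding $v$ depends on the axial variable, because $E$ contains only nonzero modes.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
By Proposition \ref{pro:unstable}, the triple $(\alpha_N,U_N,1)$ has an eigenvalue with $\Re\sigma>0$. Let $\alpha$ be smooth and close to $\alpha_N$ in $C^1$. Let $U$ solve $-\Delta U=2N$ with $\p_rU+\alpha U=0$. Then $U$ is close to $U_N$ in $C^1$, so the operator $T$ changes little in norm. Hence $(\alpha,U,1)$ also has an eigenvalue with $\Re\sigma>0$.

Apply Proposition \ref{pro:bif} with $(\alpha,U)$ fixed and
\[
k_\tau=1+(1-\tau)\max\frac{|\nabla U|}U .
\]
Put $L_*=2\pi/k_{\tau_*}$ and $\Phi_*=|K_*|k_{\tau_*}^{-1}\int U$, and define $L_n$ and $\Phi_n$ in the same way. If $K_*<0$, we also apply the reflection $z\mapsto-z$, which preserves \eqref{NS}--\eqref{BC} and reverses the flux.

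The real part of the eigenfunction gives (a), and \eqref{ansatz} gives the solutions in (b). Since $v_n\to0$ in $H^1$, elliptic regularity gives convergence in every $C^m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Let $k=2\pi/L$, and use the path
\[
\big(\alpha_{N,\tau},\ 1+\tau(U_N-1),\ k\big),\qquad0\le\tau\le1 .
\]
At $\tau=0$ the profile is constant, so the first hypothesis of Proposition \ref{pro:bif} holds. At $\tau=1$, Proposition \ref{pro:unstable} gives the second hypothesis. We conclude as in the previous proof, with $t_*=\tau_*$ and $t_n=\tau_n$.
\end{proof}

\appendix
\section{Some elementary lemmas}

The first lemma uses the notation of Section \ref{sec3}.

\begin{lemma}\label{lem:hardy}
For smooth $q\in\mathcal X$, one has $\kappa\|q/U\|\lesssim\|\nabla q/U\|$. If in addition $\ell(q)=0$, then
\[
\|q/U^2\|+|q|_\p\lesssim\|\nabla q/U\| .
\]
\end{lemma}

\begin{proof}
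Replace $U$ by the comparable radial weight $1+y$, and consider the modes $q_n(r)e^{in\theta}$ separately. Here $n\equiv1\pmod N$. The angular derivative controls $|n||q_n|/r\ge\kappa|n||q_n|$, which proves the first estimate.

If $n\ne1$, then $|n|\ge N-1$, so $\|q_n/U\|$ itself is controlled. If $n=1$, the angular derivative controls $q_1/U^2$ in $\{y\ge N/2\}$, where $U\gtrsim N$. In $\{y\le N/2\}$, we use that $q_1=\ell(q)=0$ at $y=0$. Integration by parts gives
\[
\int_0^{N/2}\frac{|q_1|^2}{(1+y)^4}\,dy\le\frac23\int_0^{N/2}\frac{|q_1||\p_yq_1|}{(1+y)^3}\,dy ,
\]
and the Cauchy-Schwarz inequality completes the bound for $\|q/U^2\|$. The bound for $|q|_\p$ follows from the trace inequality in $\{y\le1\}$.
\end{proof}

The second lemma is known in equivariant degree theory; see \cite{AY,IV}. We include a short proof.

\begin{lemma}\label{lem:degree}
Let $E=\bigoplus_{j\ge1}E_j$ be a finite dimensional complex space, with the circle acting on $E_j$ by $e^{ij\phi}$. Let $D\subset\mathbb R^2$ be a closed disc or rectangle. Let $\mathcal F(X,\lambda)\in E$ be continuous and equivariant for $X$ near $0$ and $\lambda\in D$, and assume that, uniformly in $\lambda$,
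\[
\mathcal F(X,\lambda)=M(\lambda)X+O(|X|^2),\qquad M=\bigoplus_jM_j .
\]
Suppose that each $M_j$ is complex linear, continuous in $\lambda$, and invertible on $\p D$. Let $n_j$ be the winding number of $\det M_j$ along $\p D$. If some $n_j\ne0$, then $\mathcal F$ has zeros with $X\ne0$ arbitrarily small.
\end{lemma}

\begin{proof}
Let $j_0$ be the largest index with $n_{j_0}\ne0$. The space $\bigoplus_{j_0\mid j}E_j$ is the fixed space of a subgroup, so $\mathcal F$ maps it to itself. Restricting to this space, we may assume that $\sum_jn_j/j\ne0$.

Choose coordinates on $E\cong\mathbb C^m$ with weights $j_1,\dots,j_m$. For small $\rho>0$, define
\[
X(\xi)=\rho\,(\xi_1^{j_1},\dots,\xi_m^{j_m}),\qquad\xi\in S^{2m-1}.
\]
Suppose that $\mathcal F(X(\xi),\lambda)\ne0$ on $S^{2m-1}\times D$. On $\p D$, this map is joined to $M(\lambda)X(\xi)$ by a linear homotopy of nonvanishing equivariant maps.

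Form $S^2$ from $D$ and a second disc $D'$, and let $\mathcal V_j\to S^2$ be the bundle with clutching function $M_j$. Let $\mathcal L$ be the hyperplane bundle over $\mathbb{CP}^{m-1}$. Use $\mathcal F(X(\xi),\lambda)$ over $D$ and $X(\xi)$ over $D'$, and join them by the homotopy above. This gives a nowhere vanishing section of $\bigoplus_j\mathcal L^j\otimes\mathcal V_j$ over $\mathbb{CP}^{m-1}\times S^2$. So the Euler class of this bundle is zero.

Let $\mathsf x$ and $\mathsf y$ generate the second cohomology of the two factors, with signs chosen so that $c_1(\mathcal L)=\mathsf x$ and $c_1(\mathcal V_j)=n_j\mathsf y$. Then $\mathsf x^m=\mathsf y^2=0$. With $m_j=\dim E_j$, and products taken over the $j$ with $m_j>0$, the Euler class is
\[
\prod_j\Big((j\mathsf x)^{m_j}+n_j(j\mathsf x)^{m_j-1}\mathsf y\Big)=\Big(\prod_jj^{m_j}\Big)\Big(\sum_j\frac{n_j}j\Big)\mathsf x^{m-1}\mathsf y\ne0 .
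\]
This contradiction shows that $\mathcal F$ has a zero of the form $(X(\xi),\lambda)$ for every small $\rho$.
\end{proof}

\end{document}
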